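\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\blacksquare$\medskip}

\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bW}{\mathbf{W}}

\begin{document}
\title{A Short Proof of Optimality for the Muffin Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the muffin problem, $m$ muffins are shared equally among $s$ students and the smallest piece is to be as large as possible. Chatwin placed this problem in the class of three-matrix division and assignment problems (3M-DAPs) and proved that a recursive algorithm, which goes back to Huddleston, solves every problem in the class optimally. We give a short, self-contained proof of this theorem. It rests on two properties that survive the recursion. The first is an ordering of the pieces, and it determines the value of the algorithm's solution. The second is a sign condition on integer labels attached to a competing solution, and it shows that no competitor does better. The solution of the muffin problem follows, as does the fact that its value depends only on $m/s$.
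\end{abstract}

\section{Introduction}

We consider the problem of cutting up $m$ unit muffins and handing the pieces to $s$ students so that each receives $x = m/s$ in total. Let $f(m,s)$ be the largest possible size of the smallest piece. Chatwin (2019) studied a more general problem, the 3M-DAP, in which all sources are alike, there are two kinds of sinks, and the number of pieces at each source and sink is prescribed. His main theorem is that a certain recursive algorithm finds an optimal solution to every 3M-DAP. We give a new proof of this theorem (Theorem \ref{thm:main} below) that uses only linear arithmetic and elementary facts about trees.

\subsection{History of the Problem}

Alan Frank posed the muffin problem in 2009. Among the early results, Veit Elser showed that $f(m,s)$ exists and is rational, and Erich Friedman showed that $f(m,s) = (m/s)f(s,m)$. Cui et al.\ (2017, 2018) developed several methods for bounding $f(m,s)$, and the 2018 paper proves that $f(m,s) \ge 1/3$ when $m > s$. The book by Gasarch et al.\ (2020) gives a full account. Its Chapter 13 describes a recursive algorithm devised by Scott Huddleston in 2010.

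Chatwin (2019) gave essentially the same algorithm for all 3M-DAPs, and his is the only proof of its optimality that we know. He deduced that $f(m,s)$ depends only on $m/s$, as had been conjectured. His proof has three stages. Greedy procedures handle the base of the recursion. An induction with a six-part hypothesis then bounds the algorithm's value from below. Finally, further estimates show that an optimal solution must be built from the same blocks as the algorithm's, apart from exceptional families that are treated separately.

\subsection{Sketch of the Proof}

We replace these stages with two invariants.

\begin{enumerate}
\item The algorithm's solutions are \emph{separated}: no piece at a sink of the first kind is larger than any piece at a sink of the second kind (\S\ref{sec:analysis}). This one property carries both the recursive step and the base case.
\item Any competing solution can be \emph{contracted} in step with the algorithm, provided that we allow nodes standing for integer combinations of the original sources and sinks (\S\ref{sec:opt}). We never have to show that the competitor resembles the algorithm's solution, so there are no exceptional families.
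\end{enumerate}

The problem class and the algorithm (\S\S\ref{sec:dap}--\ref{sec:algo}) are due to Chatwin and Huddleston, and the construction in Lemma \ref{lem:third} is Chatwin's. Separation refines his comparison of the pieces of each kind with the average piece of the other kind. A similar ordering of pieces appears in the interval method of Cui et al.\ (2017). The edge count in Lemma \ref{lem:contract} extends Chatwin's bound on the size of an inseparable pair. What is new is the use of separation as the entire inductive hypothesis, and the labeled contraction.

\section{Three-Matrix Division and Assignment Problems} \label{sec:dap}

\begin{definition}
A \emph{3M-DAP} $P = (T; U, V)$ specifies three matrices of dimensions $s_t \times t$, $s_u \times u$, $s_v \times v$, with required rowsums $x_t$, $x_u$, $x_v$. Writing $n_t = s_tt$, $n_u = s_uu$, $n_v = s_vv$, the data must satisfy
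\begin{gather*}
t, u \ge 2, \quad v \ge 1, \quad s_t, s_u > 0, \quad s_v \ge 0, \quad n_v \le (t-2)s_t \ \text{ if } v = 1,\\
n_t = n_u + n_v, \qquad s_tx_t = s_ux_u + s_vx_v, \qquad x_u/u < x_v/v.
\end{gather*}
A \emph{solution} fills the matrices with real numbers so that the rowsums are met and the elements of $T$ are, as a multiset, those of $U$ and $V$ together. Its \emph{value} is its smallest element, and $f(P)$ is the largest value of a solution.
\end{definition}

Because $x_t/t$ is a weighted average of $x_u/u$ and $x_v/v$, with positive weight on the former, we have $x_t/t < x_v/v$. Clearly $f(P) \le x_u/u$. When equality holds, $P$ is called a \emph{0-problem}.

We view a solution as a bipartite graph, with parallel edges allowed. The rows of $T$ are the \emph{sources}, the rows of $U$ and $V$ are the \emph{sinks}, and each element is an edge joining the two rows in which it appears.

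\begin{definition}
A \emph{label} is a formal combination $X = r\bT + \alpha\bU + \beta\bV$ with integer coefficients. Its \emph{length} and \emph{sum} are
\[
\ell(X) = rt + \alpha u + \beta v, \qquad \sigma(X) = rx_t + \alpha x_u + \beta x_v.
\]
\end{definition}

The two balance equations of a 3M-DAP say that the label
\[
\bW = s_t\bT - s_u\bU - s_v\bV
\]
has length and sum zero.

To \emph{translate} is to subtract a constant $c$ from every element, and so to replace $\sigma$ by $\sigma - c\ell$. This gives another 3M-DAP with the same dimensions. All the constructions below commute with translation, so we may translate whenever it is convenient.

\section{The Recursive Algorithm} \label{sec:algo}

Write
\[
h = s_t - (v-1)s_v.
\]
Call $P$ \emph{trivial} if $s_v = 0$, \emph{of type 1} if $h \le 0$, and \emph{reducible} otherwise. A trivial problem is solved by setting every element to $x_u/u$. The other two kinds are solved by way of a smaller problem.

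\subsection{Completing a $k$-pair}

\begin{definition}
A \emph{$k$-pair} is a tree whose nodes are $k$ rows of $V$ and $(v-1)k+1$ rows of $T$, and whose edges are the $kv$ elements of those rows of $V$. The other positions in its rows of $T$ are reserved for elements of $U$. Its label is
\[
\bA_k = [(v-1)k+1]\bT - k\bV.
\]
\end{definition}

To build such a tree, start with one row of $T$. Then, $k$ times over, join a new row of $V$ to the latest row of $T$ and to $v-1$ new rows of $T$. When $v \ge 2$ this uses at most two positions in any row of $T$. When $v = 1$ it uses $k$ positions in a single row, so it is possible for $k \le t$. The shape of the tree will not matter.

A $k$-pair has $\ell(\bA_k)$ reserved positions. Fill them with any numbers totaling $\sigma(\bA_k)$. The pair can then be \emph{completed} so that all its rowsums are met. Indeed, remove leaves one at a time, letting the rowsum of each leaf determine its edge; the rowsum of the last row is then correct because the total is.

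Let $z$ be an edge of a completed $k$-pair. Delete it and consider the subtree that contains its end in $T$. This subtree has some number $j < k$ of rows of $V$. It has $jv$ edges and hence $(v-1)j+1$ rows of $T$. Adding its rows of $T$ and subtracting its rows of $V$ gives
\begin{equation} \label{eq:edge}
z = \sigma(\bA_j) - S,
\end{equation}
where $S$ is the total of the elements of $U$ in the subtree.

\subsection{Constructing the reduced problem}

Let $P$ be reducible and set $b = \lceil s_v/h \rceil \ge 1$. The \emph{reduced problem} $P' = (T'; U', V')$ is given by
\begin{align*}
\bT' &= \bU, & \bU' &= \bA_b, & \bV' &= \bA_{b-1},\\
s_t' &= s_u, & s_u' &= s_v - (b-1)h, & s_v' &= bh - s_v.
\end{align*}
Here the length and sum of each label are the row length and rowsum of the corresponding matrix. Because $s_u' + s_v' = h$ and $bs_u' + (b-1)s_v' = s_v$, we have
\begin{equation} \label{eq:count}
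s_u'\bA_b + s_v'\bA_{b-1} = s_t\bT - s_v\bV, \qquad \text{that is,} \qquad \bW' = -\bW.
\end{equation}

\begin{lemma} \label{lem:reduced}
The reduced problem is a 3M-DAP with fewer elements than $P$. If $v = 1$, then $b \le t-2$.
\end{lemma}
\begin{proof}
We have $\ell(\bA_k) = t + k[(v-1)t - v]$. If $v \ge 2$, this is at least $t$. If $v = 1$, then $h = s_t$ and $s_v \le (t-2)s_t$, so $b \le t-2$ and $\ell(\bA_k) = t - k \ge 2$ for $k \le b$. Thus $t', u', v' \ge 2$. The choice of $b$ gives $s_u' > 0$ and $s_v' \ge 0$, and \eqref{eq:count} gives the balance equations. Expanding shows that $u'x_v' - v'x_u' = tx_v - vx_t > 0$, so $x_u'/u' < x_v'/v'$. Finally, $n_t' = n_u < n_t$.
\end{proof}

A solution to $P'$ \emph{lifts} to a solution to $P$. Set $U = T'$. Use each row of $U'$ to fill the reserved positions of a $b$-pair, use each row of $V'$ to fill those of a $(b-1)$-pair, and complete these pairs. By \eqref{eq:count} they account for exactly the rows of $T$ and $V$.

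\subsection{Problems of type 1}

Let $h \le 0$, so that $v \ge 2$ and $s_t < n_v < n_t$. Translate so that $x_u = 0$; then $x_v > 0$ and $x_t = s_vx_v/s_t > 0$. The plan is to fill $U$ with zeros and to spread the elements of $V$ evenly over the rows of $T$. Set $q = \lceil n_v/s_t \rceil - 1$, so that $1 \le q \le t-1$. The \emph{auxiliary problem} $\hat P = (\hat T; \hat U, \hat V)$ is as follows.
\[
\begin{array}{cccc}
\hline
 & \text{rows} & \text{columns} & \text{rowsum}\\
\hline
\hat T & s_v & v & x_v\\
\hat U & n_v - qs_t & q+1 & x_t\\
\hat V & (q+1)s_t - n_v & q & x_t\\
\hline
\end{array}
\]

\begin{lemma} \label{lem:aux}
The auxiliary problem is a 3M-DAP with fewer elements than $P$.
\end{lemma}
\begin{proof}
By the choice of $q$, the number of rows is positive for $\hat U$ and nonnegative for $\hat V$. Together they have $s_t$ rows and $n_v < n_t$ elements, with total $s_tx_t = s_vx_v$. Also $x_t/(q+1) < x_t/q$. If $q = 1$, the additional requirement reads $2s_t - n_v \le (v-2)s_v$, which is the assumption $h \le 0$.
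\end{proof}

A solution to $\hat P$ \emph{extends} to a solution to $P$. Set $V = \hat T$, fill $U$ with zeros, and form $T$ by padding the rows of $\hat U$ and $\hat V$ to length $t$ with these $n_u$ zeros.

\subsection{Statement of the algorithm}

\begin{algorithm} \label{alg:main}
\upshape Given a 3M-DAP $P$:
\begin{enumerate}[noitemsep]
\item If $P$ is trivial, set every element to $x_u/u$.
\item If $P$ is of type 1, solve $\hat P$ recursively, extend the solution, and translate back.
\item If $P$ is reducible, solve $P'$ recursively and lift the solution.
\end{enumerate}
\end{algorithm}

By Lemmas \ref{lem:reduced} and \ref{lem:aux} the algorithm terminates with a solution. Write $g(P)$ for the value of this solution.

This is Huddleston's form of the algorithm, as presented in Chatwin (2019). Chatwin's own form differs only in stopping at a 0-problem and solving it with separate procedures. To make the proof independent of this choice, we also permit the following \emph{shortcut}: any call may return any solution of value $x_u/u$ in place of steps 1--3. The shortcut is never required, so we neither use nor re-examine those procedures.

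\section{Analysis of the Recursive Algorithm} \label{sec:analysis}

\begin{definition}
A solution is \emph{separated at $c$} if every element of $U$ is at most $c$, every element of $V$ is at least $c$, and $c \le x_v/v$. It is \emph{separated} if this holds for some $c$.
\end{definition}

The condition $c \le x_v/v$ is automatic unless $V$ is empty. A solution of value $x_u/u$ has all elements of $U$ equal to $x_u/u$, so it is separated at $x_u/u$.

\begin{lemma} \label{lem:lift}
The lift of a separated solution to $P'$ is separated and has the same value.
\end{lemma}
\begin{proof}
Translate so that the solution to $P'$ is separated at $0$. Write $y_k = \sigma(\bA_k)$ and $c = y_{b-1}$. Then $y_b = x_u' \le 0 \le x_v' = c$. The $y_k$ form an arithmetic progression, which therefore falls by at least $c$ at each step, so
\[
y_j \ge (b-j)c \qquad \text{for } 0 \le j \le b-1.
\]
The elements of $U'$ are nonpositive. The elements of $V'$ are nonnegative and lie in rows with sum $c$. Hence every element of $U = T'$ is at most $c$.

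Now let $z$ be an element of $V$, and write $z = y_j - S$ as in \eqref{eq:edge}.
\begin{itemize}[noitemsep]
\item If $z$ lies in a $b$-pair, then $j \le b-1$ and $S$ is the total of part of a row of $U'$. So $S \le 0$ and $z \ge c$.
\item If $z$ lies in a $(b-1)$-pair, then $j \le b-2$ and $S$ is the total of part of a row of $V'$. So $S \le c$ and $z \ge 2c - c = c$.
\end{itemize}
Thus the lift is separated at $c$. In particular, its value is the smallest element of $U = T'$.
\end{proof}

\begin{lemma} \label{lem:extend}
The extension of a separated solution to $\hat P$ has value $x_u/u$.
\end{lemma}
\begin{proof}
Recall that $x_u = 0$ here. Let the solution to $\hat P$ be separated at $c \le x_t/q$. An element of $\hat U$ is $x_t$ minus $q$ other elements of $\hat U$, so it is at least $x_t - qc \ge 0$. The elements of $\hat V$ are no smaller than those of $\hat U$. Hence the extension has no negative element.
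\end{proof}

\begin{proposition} \label{prop:value}
Algorithm \ref{alg:main} returns a separated solution. If it uses step 3 on $P$, then $g(P) = g(P')$. Otherwise $g(P) = x_u/u$.
\end{proposition}
\begin{proof}
Use induction on $n_t$. Step 1 and the shortcut give value $x_u/u$, and so does step 2 by Lemma \ref{lem:extend}. Such solutions are separated. For step 3, apply Lemma \ref{lem:lift}.
\end{proof}

\section{Algorithm \ref{alg:main} Produces an Optimal Solution} \label{sec:opt}

We would like to turn an arbitrary solution to $P$ into a solution to $P'$ by contracting the connected groups of rows of $T$ and $V$. These groups need not be $b$-pairs or $(b-1)$-pairs, or even trees. We therefore enlarge the class of solutions to one that is closed under contraction.

\subsection{Relaxed solutions}

For a label $X = r\bT + \alpha\bU + \beta\bV$ define
\[
\varphi(X) = r + (u-1)\alpha + (v-1)\beta, \qquad \psi(X) = (t-1)r + \alpha + \beta.
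\]
Observe that $\varphi + \psi = \ell$. The motivation is that if a group of rows is merged into one source or one sink, then $\varphi$ or $\psi$, respectively, counts its rows minus its internal edges. For a connected group this count is at most 1.

\begin{definition}
A \emph{relaxed solution} to $P$ is a finite bipartite graph on sources and sinks, with parallel edges and isolated nodes allowed, that has a real number (an \emph{element}) on each edge and a label on each node, such that:
\begin{enumerate}[label=(R\arabic*),noitemsep]
\item a node with label $X$ has $\ell(X)$ edges, and their elements total $\sigma(X)$;
\item the sum of the source labels minus the sum of the sink labels is $\bW$;
\item every source has $\varphi \le 1$ and $\alpha \ge 0$, and every sink has $\psi \le 1$ and $r \ge 0$.
\end{enumerate}
A sink is \emph{small} if it has $\alpha \ge 1$.
\end{definition}

An ordinary solution, with its rows labeled $\bT$, $\bU$, and $\bV$, is a relaxed solution. Its small sinks are the rows of $U$.

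Every relaxed solution has a small sink, because by (R2) and (R3) the coefficients $\alpha$ of the sinks total at least $s_u > 0$. Also, by (R3), every small sink satisfies
\begin{equation} \label{eq:small}
-\beta \ge (t-1)r \ge 0.
\end{equation}

\begin{lemma} \label{lem:bound}
Every relaxed solution to $P$ has an element that is at most $x_u/u$.
\end{lemma}
\begin{proof}
First, $s_v < (t-1)s_t$. For $v = 1$ this follows from the definition of a 3M-DAP, and for $v \ge 2$ from $s_v < n_t/2 \le (t-1)s_t$. Translate so that $x_u = 0$. Then $x_v > 0$ and $x_t = s_vx_v/s_t < (t-1)x_v$.

Take a small sink, with label $X$. If $r = \beta = 0$, it has $\alpha u > 0$ elements, and they total $0$. Otherwise \eqref{eq:small} gives $\sigma(X) = rx_t + \beta x_v < 0$. In either case it has a nonpositive element.
\end{proof}

\subsection{Contraction}

\begin{lemma} \label{lem:contract}
Let $P$ be reducible. For every relaxed solution to $P$ there is a relaxed solution to $P'$ whose elements are among those of the first.
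\end{lemma}
\begin{proof}
Substituting the definitions of $\bT'$, $\bU'$, $\bV'$ shows that $r\bT + \alpha\bU + \beta\bV = r'\bT' + \alpha'\bU' + \beta'\bV'$, where
\begin{equation} \label{eq:basis}
r' = \alpha, \qquad \alpha' = -\beta - (b-1)[r + (v-1)\beta], \qquad \beta' = \beta + b[r + (v-1)\beta].
\end{equation}
So a label for $P$ is also a label for $P'$, with the same length and sum. Moreover,
\[
\psi' = (u-1)r' + \alpha' + \beta' = \varphi, \qquad \text{and hence} \qquad \varphi' = \ell - \psi' = \psi.
\]

The new sources are the small sinks, which keep their labels and their edges. Consider the graph on all the other nodes. Contract each of its connected components to one new sink and discard the edges inside the component. Label this sink with the sum of the component's source labels minus the sum of its sink labels.

The discarded edges are exactly those at the sinks that are not small. So the edges remaining at a component are those at its sources less those at its sinks, and (R1) holds. Property (R2) holds because $\bW' = -\bW$. It remains to check (R3).

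\emph{New sinks.} Suppose a component has source labels $Y_1, \ldots, Y_i$ and sink labels $X_1, \ldots, X_j$, and let $Z$ be its new label. Each $Y_k$ has $\alpha \ge 0$ and each $X_k$ has $\alpha \le 0$, so $r'(Z) = \alpha(Z) \ge 0$. The component is connected, so its number of edges, $\sum_k \ell(X_k)$, is at least $i + j - 1$. Then
\[
\psi'(Z) = \varphi(Z) = \sum_k \varphi(Y_k) + \sum_k \psi(X_k) - \sum_k \ell(X_k) \le i + j - (i+j-1) = 1.
\]

\emph{New sources.} A small sink has $\varphi' = \psi \le 1$. To see that it has $\alpha' \ge 0$, combine \eqref{eq:small} and \eqref{eq:basis}. If $v \ge 2$, then $r + (v-1)\beta \le r + \beta \le 0$, so $\alpha' \ge -\beta \ge 0$. If $v = 1$, then $\alpha' = -\beta - (b-1)r \ge (t-b)r \ge 0$ by Lemma \ref{lem:reduced}.
\end{proof}

\subsection{Proof of optimality}

\begin{theorem} \label{thm:main}
Let $P$ be any 3M-DAP. Every relaxed solution to $P$ has an element that is at most $g(P)$. In particular, $f(P) = g(P)$: Algorithm \ref{alg:main} produces an optimal solution, with or without the shortcut.
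\end{theorem}
\begin{proof}
Use induction on $n_t$. If $g(P) = x_u/u$, apply Lemma \ref{lem:bound}. Otherwise, by Proposition \ref{prop:value}, $P$ is reducible and $g(P) = g(P')$. By Lemma \ref{lem:contract}, the given relaxed solution contains all the elements of a relaxed solution to $P'$. By induction, one of these is at most $g(P')$.
\end{proof}

Together with Proposition \ref{prop:value}, this gives
\begin{equation} \label{eq:rec}
f(P) = \begin{cases} x_u/u & \text{if $P$ is trivial or of type 1,}\\ f(P') & \text{if $P$ is reducible.}\end{cases}
\end{equation}
If $P$ is reducible and $h$ divides $s_v$, then $P'$ is trivial and again $f(P) = x_u/u$. Chatwin calls these the 0-problems of type 2.

\medskip\noindent\textbf{Remark.} To rule out $(b-2)$-pairs in problems that need three or more reductions, Chatwin uses the estimate $g(P) > [x_u - \sigma(\bA_{b-2})/\ell(\bA_{b-2})]/(u-1)$. This can fail when $v = 1$. Take $T$, $U$, $V$ of dimensions $66 \times 4$, $49 \times 3$, $117 \times 1$, with rowsums $63$, $18$, $28$, so that $b = 2$. Successive reductions have $(u, x_u) = (2,7)$, $(6,19)$, $(3,3)$, and the last is of type 1. So $g(P) = 1$, whereas the right-hand side is $9/8$. The proof above needs no such estimate and covers this case.

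\section{Consequences for Muffin Problems}

If $x = m/s$ is an integer, then $f(m,s) = 1$. Interchanging muffins with students and rescaling gives Friedman's identity $f(m,s) = (m/s)f(s,m)$. So it suffices to treat non-integral $x > 1$.

Set $n = \lceil 2x \rceil - 1 \ge 2$. Let $P(m,s)$ be the 3M-DAP in which $T$ is $m \times 2$ with rowsum $1$, while $U$ is $(2m - ns) \times (n+1)$ and $V$ is $[(n+1)s - 2m] \times n$, both with rowsum $x$. Write $g(m,s)$ for the value found by Algorithm \ref{alg:main} on this problem.

\begin{lemma} \label{lem:two}
If every muffin is cut into exactly two pieces, then some piece is at most $g(m,s)$, however many pieces each student receives.
\end{lemma}
\begin{proof}
Label each muffin $\bT$. Label a student who has $k$ pieces $(k-n)\bU + (n+1-k)\bV$. This label has length $k$, sum $x$, $\psi = 1$, and $r = 0$. Because there are $2m$ pieces, the students' labels total $s_u\bU + s_v\bV$. So we have a relaxed solution to $P(m,s)$, and Theorem \ref{thm:main} applies.
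\end{proof}

\begin{lemma} \label{lem:third}
If $m > s$, there is a division in which every piece is at least $1/3$.
\end{lemma}
\begin{proof}
Cut $m - s$ muffins into thirds. Distribute these so that, for some $j \ge 0$, each student has $j$ or $j+1$ of them and at least one has $j+1$. Cutting each of the other $s$ muffins in two and giving each student two more pieces is then a 3M-DAP with $t = u = v = 2$, $x_t = 1$, $x_u = x - (j+1)/3$, and $x_v = x - j/3$.

Algorithm \ref{alg:main} returns a solution that is separated at some $c$. Its elements all lie in the interval $[x_u - c,\, x_v - c]$, which has length $1/3$. If $z$ is the smallest element, then $1 - z$ is also an element. So $1 - 2z \le 1/3$, that is, $z \ge 1/3$.
\end{proof}

\begin{theorem} \label{thm:muffin}
If $m/s > 1$ is not an integer, then $f(m,s) = \max\{1/3,\, g(m,s)\}$. For all positive integers $k$, $m$, $s$, we have $f(km,ks) = f(m,s)$.
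\end{theorem}
\begin{proof}
The maximum is attained by Algorithm \ref{alg:main} if $g(m,s) \ge 1/3$, and by Lemma \ref{lem:third} otherwise. Conversely, take a division with all pieces larger than $1/3$. No muffin is in three or more pieces. Some muffin is cut, because $x$ is not an integer, so the smallest piece is at most $1/2$. Halving the uncut muffins therefore leaves the smallest size unchanged, and by Lemma \ref{lem:two} this size is at most $g(m,s)$.

For the second claim, multiply $s_t$, $s_u$, and $s_v$ in any 3M-DAP by $k$. This does not change which case of \eqref{eq:rec} applies or the value of $b$, and it multiplies the row counts of the reduced problem by $k$. By induction the optimal value is unchanged. Hence $g(km,ks) = g(m,s)$, and the claim follows from the first part and the opening remarks of this section.
\end{proof}

For example, $P(11,5)$ has $h = 2$ and $b = 2$. Its reduced problem has $s_t' = 2$, one row of $U'$ with length $6$ and sum $13/5$, and one row of $V'$ with length $4$ and sum $9/5$. This problem is of type 1, so $f(11,5) = 13/30$.

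\section*{References}

\begin{description}[noitemsep]

\item
Chatwin, R. E., 2019. An Optimal Solution for the Muffin Problem. arXiv:1907.08726.

\item
Cui, G., J. Dickerson, N. Durvasula, W. Gasarch, E. Metz, J. Prinz, N. Raman, D. Smolyak, and S. H. Yoo, 2017. The Muffin Problem. arXiv:1709.02452.

\item
Cui, G., J. Dickerson, N. Durvasula, W. Gasarch, E. Metz, J. Prinz, N. Raman, D. Smolyak, and S. H. Yoo, 2018. A Muffin-Theorem Generator. \textit{9th International Conference on Fun with Algorithms (FUN 2018)}, LIPIcs \textbf{100}, 15:1--15:19.

\item
Gasarch, W., E. Metz, J. Prinz, and D. Smolyak, 2020. \textit{Mathematical Muffin Morsels: Nobody Wants a Small Piece}. World Scientific.

\end{description}

\end{document}
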